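\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThA}{Theorem 1}
\newtheorem*{ThB}{Theorem 2}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
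\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{All cscK classes of a projective manifold can be irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth projective toric fourfolds that have a K\"ahler metric of
constant scalar curvature, but have none in a rational class. The classes of
these metrics fill exactly one ray, and that ray is irrational. We also
construct projective sevenfolds that have such a metric, but have none in the
real span of the divisor classes. All of these manifolds are K-unstable for
every polarization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi's problem asks which K\"ahler classes on a compact complex manifold $X$
contain a K\"ahler metric of constant scalar curvature (a \emph{cscK} metric).
We call these the \emph{cscK classes} of $X$. When $X$ is projective, the
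problem is studied one ample line bundle at a time, through K-stability and the
stability of projective embeddings \cite{Don,RT}. These methods see only the
rational classes. K-stability has been extended to arbitrary K\"ahler classes
in \cite{DR,SD}, and one would like to know whether the extra classes matter
for the existence of a cscK metric on $X$:

\smallskip
\begin{center}
\emph{If a projective manifold has a cscK class, does it have a rational one?}
\end{center}
\smallskip

The answer is yes for K\"ahler--Einstein manifolds. It is also yes when
$h^{2,0}(X)=0$ and $X$ has no nonzero holomorphic vector field, since the cscK
classes then form an open subset of $H^2(X,\R)$ by a theorem of LeBrun and
Simanca \cite{LS}.

When there are vector fields, a cscK class must be a zero of the Futaki
invariant \cite{Fut}, so it lies on a real algebraic subset of the K\"ahler
cone. The closest earlier work that we know studies this subset in examples.
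Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT3} treat
$\PP^1$-bundles over products of two curves. Tsuboi \cite{Tsu} determines the
subset for certain Fano manifolds, and finds infinitely many rays of cscK
classes although there is no K\"ahler--Einstein metric. Irrational solutions of
Futaki equations are also familiar from irregular Sasaki--Einstein metrics
\cite{GMSW}. There the irrational object is the Reeb vector field.

We show that the answer to the question is no. We do not know a place where it
has been formally posed, nor any earlier answer. Our examples begin in
dimension four, and we leave dimensions two and three open.

\medskip
\noindent\textbf{Main result and strategy.}

Our manifolds are projective bundles $X=\PP(L_0\oplus\dots\oplus L_r)$. To each
K\"ahler class $\Omega_c$ in a natural family we attach an explicit polynomial
$G_c$ on the standard simplex $\Delta$ (Definition~\ref{def:G}). One polynomial
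then governs both obstruction and existence. This is a reformulation, for a
simplex, of results of Jubert \cite{Jub} and Delcroix--Jubert \cite{DJ}. Those
results rest on the work of Chen--Cheng \cite{CC} and Zhou--Zhu \cite{ZZ}.

\begin{ThA}[cf.\ \cite{DJ,Jub}]
In Setup~\ref{setup}, let $\Omega_c$ be a K\"ahler class.
\begin{enumerate}[label=(\alph*)]
\item The Futaki invariant of $\Omega_c$ vanishes on the torus acting along the
fibres if and only if
\begin{equation}\label{eq:bal}
\int_\Delta f\,G_c\,d\lambda=0
\quad\text{for every affine $f$ vanishing at the barycentre of $\Delta$.}
\end{equation}
In particular, every cscK class $\Omega_c$ satisfies \eqref{eq:bal}.
\item If \eqref{eq:bal} holds and $G_c\ge0$ on $\Delta$, then $\Omega_c$ is a
cscK class.
\end{enumerate}
\end{ThA}

Our main result is the following. We write $h_1,h_2$ for the hyperplane classes
of the factors of $\PP^1\times\PP^1$, and $\rho$ for the Picard number.

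\begin{ThB}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $n\ge3$, let $N=n(n+1)$, and consider the toric fourfold
\[
X_n=\PP\bigl(\cO\oplus\cO(n+1,-n)\oplus\cO(-n,n+1)\bigr)
\longrightarrow S=\PP^1\times\PP^1 .
\]
The cscK classes of $X_n$ are exactly the positive multiples of
\[
c_1(T_{X_n/S})+\theta_n(h_1+h_2),
\]
where $\theta_n$ is the largest root of
\[
Q_N(t)=20t^3-(36N+32)t^2+(48N+16)t+(3N-4)(6N+1).
\]
The number $\theta_n$ is irrational. Hence $X_n$ has no rational cscK class.

\item Fix non-isogenous elliptic curves $E_1,E_2$. For every polarized abelian
surface $(A,H)$ there is a projective $\PP^3$-bundle $Y_A$ over
$E_1\times E_2\times A$, given by \eqref{eq:Y}, that has a cscK metric. It has
a cscK class in $\NS(Y_A)_\R$ if and only if $\rho(A)\ge2$.
\end{enumerate}
\end{ThB}

For example, $\theta_3=21.577\ldots$ is a root of $5t^3-116t^2+148t+584$.

The main difficulty is to exclude \emph{all} rational classes. For a
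$\PP^1$-bundle over a product of two curves, there is one Futaki equation in
two unknowns, and one has to control the rational points of a curve. In (a) we
use a torus of rank two, so that there are as many equations as unknowns. We
choose the line bundles so that the solution lies well inside the K\"ahler
cone, where $G_c$ is positive. In (b) we use an additional parameter, which is
present in the K\"ahler cone of $A$ but absent from its ample cone when
$\rho(A)=1$.

In \S\ref{sec:final} we deduce that these manifolds are K-unstable for every
polarization, and that the cscK classes of a toric manifold can be forced to
have arbitrarily large algebraic degree. We close with two questions.

\section{Background and conventions}

All manifolds are complex. Projective bundles parametrize quotients, and we
omit pullbacks from the notation.

\subsection{The Futaki invariant}
Let a compact torus act on a compact K\"ahler manifold $(X,\omega)$ by
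holomorphic Hamiltonian isometries, and let $\overline{\Scal}$ be the average
scalar curvature. The \emph{Futaki invariant} of a generator with Hamiltonian
$f$ is
\[
\int_X f\,\bigl(\Scal(\omega)-\overline{\Scal}\bigr)\,\omega^{\dim X}.
\]
It depends only on the generator and on $[\omega]$, and it vanishes if
$[\omega]$ is a cscK class \cite{Fut}. Both its vanishing and the existence of
a cscK metric are unchanged when the class is rescaled.

\subsection{Split projective bundles}

\begin{setup}\label{setup}
Let $S$ be a product of copies of $\PP^1$ and an abelian variety, where either
part may be absent, and let $d=\dim S$. Let $\omega_1,\dots,\omega_d$ be
$(1,1)$-forms whose sum is K\"ahler. We assume that each $\omega_j$ is of one
of two kinds:
\begin{itemize}
\item the round form of area $2\pi$ on a factor $\PP^1$, in which case we put
$\chi_j=2$;
\item a translation-invariant semipositive form of rank one on the abelian
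factor, in which case we put $\chi_j=0$.
\end{itemize}
Thus $S$ is locally a product of $d$ curves $(\Sigma_j,\omega_j)$ of scalar
curvature $2\chi_j$. The individual classes $[\omega_j]/2\pi$ need not be
rational.

Let $L_0,\dots,L_r$ be line bundles on $S$ with
\[
2\pi c_1(L_i)=\sum_j k_{ji}[\omega_j],\qquad k_{ji}\in\Z,
\]
and let $X=\PP(L_0\oplus\dots\oplus L_r)$. For $c=(c_1,\dots,c_d)\in\R^d$ put
\[
\Omega_c=\frac{2\pi}{r+1}\,c_1(T_{X/S})+\sum_j c_j[\omega_j].
\]
\end{setup}

Let
\[
\Delta=\{\lambda\in\R^{r+1}\mid \lambda_i\ge0,\ \textstyle\sum_i\lambda_i=1\}.
\]
We give $\Delta$ the measure $d\lambda=d\lambda_1\cdots d\lambda_r$, and we
give $\partial\Delta$ the measure $d\sigma$ that is the analogous measure on
each facet. An affine function on $\Delta$ is \emph{centred} if it vanishes at
the barycentre, that is, if its values at the vertices have sum zero. Define
\[
u_j=\sum_i\Bigl(k_{ji}-\frac{k_{j0}+\dots+k_{jr}}{r+1}\Bigr)\lambda_i,
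\qquad \ell_j=c_j+u_j,
\]
\[
v=\prod_j\ell_j,\qquad q=\sum_j\chi_j\,\frac{v}{\ell_j}.
\]
Each $u_j$ is centred. The restriction of $\Omega_c$ to the section defined by
$L_i$ is $\sum_j\ell_j(e_i)[\omega_j]$, where $e_i$ is the $i$-th vertex of
$\Delta$. So if $\Omega_c$ is K\"ahler, then every $\ell_j$ is positive on
$\Delta$. The converse follows from the generalized Calabi construction, which
we now recall.

Let $\omega_F$ be a toric K\"ahler metric on $\PP^r$ with moment polytope
$\Delta$. We write $\Scal_v(\omega_F)$ for its $v$-weighted scalar curvature in
the sense of Lahdili \cite{Lah}, viewed as a function on $\Delta$. Integration
by parts gives
\begin{equation}\label{eq:parts}
\int_\Delta f\,\Scal_v(\omega_F)\,d\lambda
=2\int_{\partial\Delta}f\,v\,d\sigma
\qquad\text{for affine $f$;}
\end{equation}
see \cite{Don,Lah}.

\begin{proposition}[{\cite{ACGT11}, \cite[\S3]{Jub}}]\label{prop:calabi}
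Suppose that every $\ell_j$ is positive on $\Delta$. Then $\omega_F$ determines
a K\"ahler metric $\omega\in\Omega_c$ that is invariant under the fibre torus.
Its moment map $\mu\colon X\to\Delta$ pushes the volume form forward to a
positive multiple of $v\,d\lambda$, and
\begin{equation}\label{eq:scal}
\Scal(\omega)=\frac{2q+\Scal_v(\omega_F)}{v}\circ\mu .
\end{equation}
\end{proposition}

\begin{remark}\label{rem:local}
In \cite{Jub} the base is a global product. The construction applies unchanged
in Setup~\ref{setup}. Give $L_i$ a Hermitian metric with curvature form
$\sum_jk_{ji}\omega_j$, and let $\vartheta$ be the resulting connection on the
principal torus bundle. The metric is
\[
\omega=\sum_j(\ell_j\circ\mu)\,\omega_j+\langle d\mu\wedge\vartheta\rangle ,
\]
and it is globally defined because the $\omega_j$ are.

Now let $S'$ be the product of $d$ curves of area $2\pi$, where the $j$-th
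curve is a round $\PP^1$ if $\chi_j=2$ and a flat elliptic curve if $\chi_j=0$.
Let $L_i'$ have multidegree $(k_{ji})_j$ on $S'$. We call
$X'=\PP(\bigoplus L'_i)$ the \emph{product model} of $X$. It has the same
functions $\ell_j,v,q$. Locally on the base, the forms $\omega_j$ and the
Hermitian bundles $L_i$ are isomorphic to those of the product model. So the
local formula \eqref{eq:scal} and the formula for the volume form hold on $X$.
\end{remark}

\section{A criterion for cscK metrics, following \cite{DJ,Jub}}

Throughout this section $\Omega_c$ is a K\"ahler class as in
Setup~\ref{setup}. For a function $g$ on $\Delta$, we write $\av g$ for its
average with respect to $d\lambda$. Let $\cE$ be the Euler operator centred at
the barycentre. It multiplies a product of $k$ centred affine functions by $k$.

\begin{definition}\label{def:G}
Put
\[
\tau=\frac{\av{\cE v}+\av q/(r+1)}{\av v},
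\qquad
G=G_c=(1-\tau)v+\cE v+\frac{q}{r+1}.
\]
\end{definition}

Since $\cE\ell_j=u_j$, we can also write
\begin{equation}\label{eq:Gv}
\frac Gv=1-\tau+\sum_j\frac{u_j+\chi_j/(r+1)}{\ell_j}.
\end{equation}

Let $s$ be the constant for which the functional
\[
\cF(f)=\int_{\partial\Delta}fv\,d\sigma-\int_\Delta f\,(sv-q)\,d\lambda
\]
satisfies $\cF(1)=0$. By \eqref{eq:parts} and \eqref{eq:scal}, the average
scalar curvature of $\Omega_c$ is $2s$. By the same formulas, for affine $f$
the number $\cF(f)$ is a fixed positive multiple of the Futaki invariant of the
vector field with Hamiltonian $f\circ\mu$.

\begin{lemma}\label{lem:euler}
We have $s=(r+1)(r+\tau)$. For every centred affine function $f$,
\[
\cF(f)=(r+1)\int_\Delta fG\,d\lambda .
\]
\end{lemma}

\begin{proof}
The radial vector field at the barycentre has divergence $r$. Its flux through
each facet is $d\sigma/(r+1)$, because every $\lambda_i$ equals $1/(r+1)$ at
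the barycentre. Hence
\[
\int_{\partial\Delta}g\,d\sigma=(r+1)\int_\Delta(rg+\cE g)\,d\lambda
\]
for every polynomial $g$. Taking $g=v$ gives the formula for $s$. If $f$ is
centred, then $\cE(fv)=fv+f\,\cE v$. Taking $g=fv$, we get
\[
\cF(f)=\int_\Delta f\,\bigl[(r+1)\bigl((r+1)v+\cE v\bigr)+q-sv\bigr]\,d\lambda .
\]
Substituting the value of $s$ shows that
\begin{equation}\label{eq:bracket}
(r+1)\bigl((r+1)v+\cE v\bigr)+q-sv=(r+1)G .
\qedhere
\end{equation}
\end{proof}

We use the following two published results. We state them for the simplex,
labelled by the functions $\lambda_i$.

\begin{theorem}[{\cite[Theorem 2.6]{DJ}}]\label{thm:DJ}
Let $v>0$ and $w$ be smooth functions on $\Delta$. Suppose that
\[
2\int_{\partial\Delta}fv\,d\sigma=\int_\Delta fw\,d\lambda
\]
for all affine $f$, and that
\[
(r+1)\bigl((r+1)v+\cE v\bigr)-\frac w2\ge0\qquad\text{on }\Delta .
\]
Then $\Delta$ is $(v,w)$-uniformly K-stable.
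\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Jub}}]\label{thm:Jub}
Consider the class $\Omega_c$ on the product model. Let $\ell_{\rm ext}$ be its
extremal affine function. This is the unique affine function for which
$w=\ell_{\rm ext}v-2q$ satisfies the first hypothesis of Theorem~\ref{thm:DJ}.
If $\Delta$ is $(v,w)$-uniformly K-stable, then there is a toric K\"ahler
metric $\omega_F$ on $\PP^r$, with moment polytope $\Delta$, such that
$\Scal_v(\omega_F)=w$.
\end{theorem}

\begin{proof}[Proof of Theorem 1]
Part (a) follows from Lemma~\ref{lem:euler}, since every affine function is the
sum of a constant and a centred function.

For (b), condition \eqref{eq:bal} says that $\cF$ vanishes on all affine
functions. So $\ell_{\rm ext}$ is the constant $2s$, and $w=2(sv-q)$. By
\eqref{eq:bracket}, the inequality in Theorem~\ref{thm:DJ} is exactly $G\ge0$.
Theorems~\ref{thm:DJ} and~\ref{thm:Jub} now give $\omega_F$ with
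$\Scal_v(\omega_F)=2(sv-q)$. This equation involves only the fibre, so we may
use $\omega_F$ in Proposition~\ref{prop:calabi} for $X$ itself. By
\eqref{eq:scal}, the resulting metric has constant scalar curvature $2s$.
\end{proof}

\section{Computation on simplices}

All the averages we need come from Dirichlet's formula
\begin{equation}\label{eq:dir}
\av{\lambda_0^{m_0}\cdots\lambda_r^{m_r}}
=\frac{r!\,m_0!\cdots m_r!}{(r+m_0+\dots+m_r)!}.
\end{equation}

\begin{lemma}\label{lem:tri}
Let $r=2$, and let $f,g,h$ be centred affine functions with vertex values
$f_i,g_i,h_i$. Then
\[
\av{fg}=\frac1{12}\sum_if_ig_i,\qquad
\av{fgh}=\frac1{30}\sum_if_ig_ih_i .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dir} we have
\begin{align*}
\av{\lambda_i\lambda_j}&=\tfrac1{12}(1+\delta_{ij}),\\
\av{\lambda_i\lambda_j\lambda_k}
&=\tfrac1{60}(1+\delta_{ij}+\delta_{jk}+\delta_{ik}+2\delta_{ij}\delta_{jk}).
\end{align*}
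Expand $fg$ and $fgh$. In each formula only the last term contributes, because
the vertex values of each function have sum zero.
\end{proof}

\begin{lemma}\label{lem:tet}
Let $r=3$, and put
\[
x=3(\lambda_0-\lambda_1),\qquad y=5(\lambda_2-\lambda_3),\qquad
z=\lambda_0+\lambda_1-\lambda_2-\lambda_3 .
\]
These functions form a basis of the centred affine functions. A monomial in
$x,y,z$ that is odd in $x$ or in $y$ has average zero. Moreover,
\[
\av{x^2}=\tfrac9{10},\qquad \av{y^2}=\tfrac52,\qquad
\av{x^4}=\tfrac{81}{35},\qquad \av{x^2y^2}=\tfrac{15}{14},
\]
\[
\av{zx^2}=\tfrac3{10},\qquad \av{zy^2}=-\tfrac56,\qquad
\av{zx^4}=\tfrac{81}{70},\qquad \av{zx^2y^2}=0 .
\]
\end{lemma}

\begin{proof}
The vanishing follows from the symmetries $\lambda_0\leftrightarrow\lambda_1$
and $\lambda_2\leftrightarrow\lambda_3$. Let
$g=(\lambda_0-\lambda_1)^{2i}(\lambda_2-\lambda_3)^{2j}$. Expanding and using
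\eqref{eq:dir}, we obtain
\[
\av g=\frac{6\,(2i)!\,(2j)!}{(2i+2j+3)!}.
\]
By \eqref{eq:dir} again, multiplying $g$ by $\lambda_0+\lambda_1$ multiplies
its average by $(2i+2)/(2i+2j+4)$. The analogous statement holds for
$\lambda_2+\lambda_3$. Hence $\av{zg}=\frac{i-j}{i+j+2}\av g$, and the listed
values follow.
\end{proof}

\section{Example I: toric fourfolds with one cscK ray}\label{sec:I}

Fix $n\ge3$, put $N=n(n+1)$, and let $X=X_n$ be as in Theorem~2(a). We are in
Setup~\ref{setup} with $r=d=2$ and $\chi_1=\chi_2=2$. The vertex values of the
$u_j$ are
\[
u_1=\bigl(-\tfrac13,\ n+\tfrac23,\ -n-\tfrac13\bigr),\qquad
u_2=\bigl(-\tfrac13,\ -n-\tfrac13,\ n+\tfrac23\bigr).
\]
Write $c=(a,b)$. Since $H^2(X,\R)$ is spanned by $c_1(T_{X/S})$, $h_1$ and
$h_2$, every K\"ahler class is a positive multiple of a unique
$\Omega_{(a,b)}$. The K\"ahler condition is $a,b>n+\frac13$.

\subsection{The zeros of the Futaki invariant}

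\begin{proposition}\label{prop:I}
A K\"ahler class $\Omega_{(a,b)}$ satisfies \eqref{eq:bal} if and only if $a=b$
and $Q_N(3a)=0$.
\end{proposition}

\begin{proof}
The vertex values of the product $u_1u_2$ are
$(\frac19,-N-\frac29,-N-\frac29)$, and those of $u_1+u_2$ are
$(-\frac23,\frac13,\frac13)$. By Lemma~\ref{lem:tri},
\[
\kappa:=\av{u_1u_2}=-\frac{6N+1}{36}.
\]
For centred $f$, the same lemma gives
\[
\av{fu_1u_2}=\tfrac1{30}\bigl(N+\tfrac13\bigr)f_0,\qquad
\av{f(u_1+u_2)}=-\tfrac1{12}f_0 .
\]
Therefore
\begin{equation}\label{eq:m}
\av{fu_1u_2}=-m\,\av{f(u_1+u_2)},\qquad\text{where } m=\frac{2(3N+1)}{15}.
\end{equation}

We have $v=ab+(bu_1+au_2)+u_1u_2$ and $q=2(a+b+u_1+u_2)$. Hence
\begin{equation}\label{eq:tauI}
\tau=\frac{2\kappa+\frac23(a+b)}{ab+\kappa}.
\end{equation}
The denominator is $\av v$, so it is positive. Since $\kappa<0$ and
$a,b>\frac43$, we have $\kappa+\frac23(a+b)<ab$. This says that $\tau<1$.

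Up to an additive constant,
\[
G=(2-\tau)(bu_1+au_2)+\tfrac23(u_1+u_2)+(3-\tau)u_1u_2 .
\]
By \eqref{eq:m}, for every centred $f$ we have $\av{fG}=\av{fg}$, where
\[
g=(2-\tau)(bu_1+au_2)+\bigl(\tfrac23-(3-\tau)m\bigr)(u_1+u_2).
\]
The function $g$ is itself centred, so \eqref{eq:bal} holds exactly when $g=0$.
As $u_1$ and $u_2$ are linearly independent, this means that
\[
(2-\tau)a=(2-\tau)b=(3-\tau)m-\tfrac23 .
\]
Since $\tau\ne2$, the first equality gives $a=b$. Multiply the second equality
by $3(a^2+\kappa)$ and use \eqref{eq:tauI}. It becomes
\[
6a^3-(9m+2)a^2+4ma+(2-3m)\kappa=0 .
\]
After substituting the values of $m$ and $\kappa$, the left side is
$Q_N(3a)/90$.
\end{proof}

\subsection{The root is irrational}

\begin{lemma}\label{lem:root}
The polynomial $Q_N$ has exactly one root $\theta_n$ greater than $3n+1$. This
root satisfies
\begin{equation}\label{eq:window}
36N-1<20\,\theta_n<36N,
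\end{equation}
and it is irrational.
\end{lemma}

\begin{proof}
Put $e=3n+1\ge10$, so that $N=(e^2+e-2)/9$. Then $Q_N(0)>0$, while
\[
9\,Q_N(e)=-34e^4+196e^3-195e^2+19e+14<0 .
\]
So the cubic $Q_N$ has one root in each of $(-\infty,0)$, $(0,e)$ and
$(e,\infty)$. Next, as $N\ge12$,
\begin{align*}
Q_N\bigl(\tfrac95N\bigr)&=\tfrac{18}{25}N^2+\tfrac{39}5N-4>0,\\
Q_N\bigl(\tfrac95N-\tfrac1{20}\bigr)
&=-\tfrac{63}{25}N^2+\tfrac{567}{50}N-\tfrac{1953}{400}<0 .
\end{align*}
Both arguments exceed $e$, so \eqref{eq:window} follows.

The polynomial $Q_N$ has integer coefficients and leading coefficient $20$, so
$20\,\theta_n$ is an algebraic integer. By \eqref{eq:window} it is not an
integer. Hence it is irrational.
\end{proof}

\subsection{Existence of the metric}

\begin{lemma}\label{lem:posI}
If $a=b=\theta_n/3$, then $G>0$ on $\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gv},
\[
\frac Gv=3-\tau-\phi,\qquad\text{where }
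\phi=\bigl(a-\tfrac23\bigr)\Bigl(\frac1{\ell_1}+\frac1{\ell_2}\Bigr).
\]
We show that $\tau<\frac13$ and $\phi<\frac83$.

By \eqref{eq:window} we have $a>\frac35N-\frac1{60}>4$. Since $\kappa<0$, it
follows that $5\kappa+4a<a^2$. By \eqref{eq:tauI}, this is the inequality
$\tau<\frac13$.

The function $\phi$ is convex, so it suffices to bound it at the vertices. At
the vertex $e_0$ it equals $2(a-\frac23)/(a-\frac13)<2$. At each of the other
two vertices, the values of $\ell_1$ and $\ell_2$ are $a'\pm k$, where
$a'=a+\frac16$ and $k=n+\frac12$. We have $a'>\frac35N$, and so
\[
\frac k{a'}<\frac56\Bigl(\frac1n+\frac1{n+1}\Bigr)\le\frac{35}{72}<\frac12 .
\]
Thus at these vertices
\[
\phi=\frac{2a'(a-\frac23)}{a'^2-k^2}<\frac2{1-k^2/a'^2}<\frac83 .
\qedhere
\]
\end{proof}

\section{Example II: bundles over abelian fourfolds}\label{sec:II}

Let $E_1,E_2$ be non-isogenous elliptic curves, and let $P_1,P_2$ be line
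bundles of degree one on them. Let $(A,H)$ be a polarized abelian surface. On
$S=E_1\times E_2\times A$ put
\[
L=P_1^{3}\otimes P_2^{3}\otimes H^{-3},\qquad M=P_1^{5}\otimes P_2^{-5},
\]
and define
\begin{equation}\label{eq:Y}
Y_A=\PP\bigl(L\oplus L^{-1}\oplus M\oplus M^{-1}\bigr).
\end{equation}

Let $\omega_1,\omega_2$ be the flat forms of area $2\pi$ on $E_1,E_2$. Write
the translation-invariant representative of $2\pi c_1(H)$ as
$\omega_3+\omega_4$, where $\omega_3,\omega_4$ are semipositive of rank one.
Any such decomposition will do for now.

We are in Setup~\ref{setup} with $r=3$, $d=4$ and all $\chi_j=0$. In the
notation of Lemma~\ref{lem:tet},
\[
u_1=x+y,\qquad u_2=x-y,\qquad u_3=u_4=-x .
\]
So $\Omega_c$ is K\"ahler exactly when $c_1,c_2>5$ and $c_3,c_4>3$. Put
\[
a=\frac{c_1+c_2}2,\qquad p=c_1c_2,\qquad \delta=c_2-c_1,\qquad
b=\frac{c_3+c_4}2,\qquad \gamma=c_3c_4 .
\]

\subsection{The zeros of the Futaki invariant}

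\begin{proposition}\label{prop:II}
For every K\"ahler class $\Omega_c$ we have $\tau<1$. Such a class satisfies
\eqref{eq:bal} if and only if $c_1=c_2$ and
\begin{align}
(2-\tau)\,a(\gamma-ab)+(4-\tau)\bigl(\tfrac{18}7(a-b)+\tfrac{25}{21}b\bigr)&=0,
\label{eq:X}\\
(3-\tau)\bigl(a^2-4ab+\tfrac{34}9\gamma\bigr)+\tfrac{27}7(5-\tau)&=0 .
\label{eq:Z}
\end{align}
\end{proposition}

\begin{proof}
We have
\[
v=(p+2ax+\delta y+x^2-y^2)(\gamma-2bx+x^2).
\]
Its homogeneous parts in $x,y$ are
\begin{align*}
v_0&=p\gamma,\\
v_1&=2(a\gamma-pb)x+\delta\gamma y,\\
v_2&=(p-4ab+\gamma)x^2-2b\delta xy-\gamma y^2,\\
v_3&=2(a-b)x^3+\delta x^2y+2bxy^2,\\
v_4&=x^4-x^2y^2 .
\end{align*}
Since $q=0$, we have $G=\sum_k(k+1-\tau)v_k$. Lemma~\ref{lem:tet} gives
$\av{v_1}=\av{v_3}=0$ and
\begin{equation}\label{eq:tauII}
\av{v_2}=\tfrac9{10}(p-4ab)-\tfrac85\gamma,\qquad
\av{v_4}=\tfrac{87}{70},\qquad
\tau=\frac{2\av{v_2}+4\av{v_4}}{v_0+\av{v_2}+\av{v_4}} .
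\end{equation}
For a K\"ahler class we have $p>25$ and $\gamma>9$. Thus
\[
\av{v_2}+3\av{v_4}<p+4<9p<v_0 ,
\]
which gives $\tau<1$.

Using Lemma~\ref{lem:tet} once more, we find
\begin{align*}
\av{yG}&=\delta\bigl(\tfrac52(2-\tau)\gamma+\tfrac{15}{14}(4-\tau)\bigr),\\
\av{xG}&=\tfrac95(2-\tau)(a\gamma-pb)
  +(4-\tau)\bigl(\tfrac{162}{35}(a-b)+\tfrac{15}7b\bigr),\\
\av{zG}&=(3-\tau)\bigl(\tfrac3{10}(p-4ab)+\tfrac{17}{15}\gamma\bigr)
  +\tfrac{81}{70}(5-\tau).
\end{align*}
As $\tau<1$, the first expression vanishes exactly when $\delta=0$. In that
case $p=a^2$. Then $\frac59\av{xG}$ and $\frac{10}3\av{zG}$ are the left sides
of \eqref{eq:X} and \eqref{eq:Z}.
\end{proof}

\subsection{No solution is proportional to $H$ along $A$}

\begin{lemma}\label{lem:none}
No K\"ahler class $\Omega_c$ with $c_3=c_4$ satisfies \eqref{eq:bal}.
\end{lemma}

\begin{proof}
Suppose that one does. Then $\gamma=b^2$, $a>5$ and $b>3$. Since $\tau<1$,
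equation \eqref{eq:Z} gives
\[
(a-2b)^2-\tfrac29b^2=a^2-4ab+\tfrac{34}9b^2<0 .
\]
Hence $|a-2b|<b/2$, and so $0<b<2(a-b)$. Equation \eqref{eq:X} now gives
\[
ab(a-b)=\frac{4-\tau}{2-\tau}\Bigl(\tfrac{18}7(a-b)+\tfrac{25}{21}b\Bigr)
<3\cdot\tfrac{104}{21}(a-b)<15(a-b).
\]
So $ab<15$, which contradicts $a>5$ and $b>3$.
\end{proof}

\subsection{Existence of the metric}

\begin{lemma}\label{lem:exist}
For every sufficiently large $a$ there are $c_3,c_4$ such that
$\Omega_{(a,a,c_3,c_4)}$ is a cscK class. These numbers do not depend on
$(A,H)$ or on the decomposition $\omega_3+\omega_4$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/a$, $b=aB$ and $\gamma=a^2\Gamma$, and take $p=a^2$. By
\eqref{eq:tauII}, $\tau$ is an analytic function of $(\varepsilon,B,\Gamma)$
near $(0,\frac92,\frac92)$, and it vanishes for $\varepsilon=0$. Divide
\eqref{eq:X} by $a^3$ and \eqref{eq:Z} by $a^2$. We get two analytic equations,
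which for $\varepsilon=0$ read
\[
2(\Gamma-B)=0,\qquad 3\bigl(1-4B+\tfrac{34}9\Gamma\bigr)=0 .
\]
This linear system is nonsingular, and its solution is $B=\Gamma=\frac92$. By
the implicit function theorem, for small $\varepsilon$ there is a solution
$(B,\Gamma)$ that tends to $(\frac92,\frac92)$ as $\varepsilon\to0$.

For this solution $B^2>\Gamma>0$. So the numbers
\[
c_3=a\bigl(B+\sqrt{B^2-\Gamma}\bigr),\qquad
c_4=a\bigl(B-\sqrt{B^2-\Gamma}\bigr)
\]
are real, have mean $b$ and product $\gamma$, and tend to $+\infty$ with $a$.
For large $a$ the class is therefore K\"ahler, and it satisfies \eqref{eq:bal}
by Proposition~\ref{prop:II}.

As $a\to\infty$ we have $\tau\to0$, and every $\ell_j$ tends to $+\infty$
uniformly on $\Delta$. By \eqref{eq:Gv}, $G/v\to1$ uniformly. Theorem~1(b)
applies for large $a$.
\end{proof}

\section{Irrational cscK classes}\label{sec:final}

\begin{proof}[Proof of Theorem 2]
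(a) Every K\"ahler class of $X_n$ is a positive multiple of some
$\Omega_{(a,b)}$ with $3a,3b>3n+1$. By Theorem~1(a), Proposition~\ref{prop:I}
and Lemma~\ref{lem:root}, it can be a cscK class only if $a=b=\theta_n/3$. By
Lemma~\ref{lem:posI} and Theorem~1(b), that class is a cscK class. It equals
\[
\tfrac{2\pi}3\bigl(c_1(T_{X_n/S})+\theta_n(h_1+h_2)\bigr).
\]
The classes $c_1(T_{X_n/S}),h_1,h_2$ form a basis of $H^2(X_n,\Q)$, and
$\theta_n$ is irrational. So no nonzero multiple of this class is rational.

\smallskip
(b) The manifold $Y_A$ has a cscK metric by Lemma~\ref{lem:exist}.

Suppose that $\rho(A)=1$. Then $A$ is simple, so there are no nonzero
homomorphisms between any two of $E_1,E_2,A$. Hence $\NS(S)_\R$ is spanned by
$[\omega_1]$, $[\omega_2]$ and $[\omega_3+\omega_4]$. Every K\"ahler class in
$\NS(Y_A)_\R$ is thus a positive multiple of some $\Omega_c$ with $c_3=c_4$. By
Lemma~\ref{lem:none} and Theorem~1(a), it is not a cscK class.

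Suppose that $\rho(A)\ge2$. Choose $D\in\NS(A)$ not proportional to $c_1(H)$.
Diagonalize the Hermitian forms of $H$ and $D$ simultaneously. This gives a
decomposition $\omega_3+\omega_4$ for which $[\omega_3]$ and $[\omega_4]$ span
the same plane as $c_1(H)$ and $D$. With this choice every $\Omega_c$ lies in
$\NS(Y_A)_\R$, and Lemma~\ref{lem:exist} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:unstable}
In every dimension at least four there is a projective toric manifold that has
a cscK metric and is K-unstable for every polarization. None of its
polarizations is asymptotically Chow semistable.

In every dimension at least seven there is a projective manifold that has a
cscK metric and has nonzero Futaki invariant in every real ample class.
\end{corollary}

\begin{proof}
Take $X_n\times\PP^k$, and take $Y_A\times\PP^k$ with $\rho(A)=1$. Products of
cscK metrics are cscK. Every K\"ahler class on these products is a sum of
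K\"ahler classes of the factors. For a vector field on the first factor, the
Futaki invariant of the product is a positive multiple of that of the factor.

The proof of Theorem~2 shows that the Futaki invariant of the fibre torus is
nonzero in every rational K\"ahler class of $X_n$, and in every real ample
class of $Y_A$. For an ample line bundle, it is then nonzero on some
one-parameter subgroup. That subgroup or its inverse defines a product test
configuration with negative Donaldson--Futaki invariant \cite[\S2.2]{Don}. So
the polarization is K-unstable. Finally, asymptotic Chow semistability implies
K-semistability \cite{RT}.
\end{proof}

The \emph{field} of a ray in $H^2(X,\R)$ is the subfield of $\R$ generated by
the ratios of its coordinates in a rational basis.

\begin{corollary}\label{cor:degree}
For every $k\ge1$ there are a projective toric manifold $X$ of dimension $4k$
and a number field $F\subset\R$ of degree $3^k$ with the following property.
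The manifold $X$ has a cscK metric, and the field of every ray of cscK classes
contains $F$.
\end{corollary}

\begin{proof}
We first show that $Q_{n(n+1)}(t)$ is irreducible in $\overline\Q[n,t]$. If it
is not, it has a root $\varphi\in\overline\Q[n]$. Comparing top degrees shows
that the leading term of any such root is $\frac95n^2$ or $\pm n/\sqrt2$. The
sum of the three roots has leading term $\frac95n^2$.

If $\varphi$ has degree one, a Galois conjugate of it is a second root, and the
third root is then a polynomial of degree two. So we may assume that $\varphi$
has degree two. It is the only root of degree two, for otherwise the remaining
root would be a polynomial with leading term $-\frac95n^2$. Hence
$\varphi\in\Q[n]$. For large integers $n$ we then get
$\theta_n=\varphi(n)\in\Q$, which contradicts Lemma~\ref{lem:root}.

By Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, for every number
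field $F'$ there are infinitely many positive integers $n$ such that
$Q_{n(n+1)}$ is irreducible over $F'$. So we can choose $n_1,\dots,n_k\ge3$
successively so that $F=\Q(\theta_{n_1},\dots,\theta_{n_k})$ has degree $3^k$.

Let $X=\prod_iX_{n_i}$. It has a product cscK metric. As in the previous proof,
the Futaki invariant forces the $i$-th component of any cscK class of $X$ to
lie on the cscK ray of $X_{n_i}$. So the field of the ray contains every
$\theta_{n_i}$.
\end{proof}

\begin{remark}
In the moduli space of polarized abelian surfaces, the locus $\rho(A)\ge2$ is a
dense countable union of divisors. So Theorem~2(b) shows that having a cscK
class in the real ample cone is not a constructible condition in families of
projective manifolds.
\end{remark}

\subsection{Future directions}

\begin{question}
Is there a projective surface or threefold that has a cscK class but no
rational one?
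\end{question}

\begin{question}
Is there a projective manifold with discrete automorphism group that has a cscK
class but no rational one? By \cite{LS}, its cscK classes would all lie outside
$\NS_\R$, as in Theorem~2(b). The obstruction would have to come from something
other than the Futaki invariant.
\end{question}

\end{document}
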